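\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\Am}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Critical Fields and Phase Diagrams of Imbalanced\\ Multicomponent Attractive Fermions in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Fermi points and the exponentially small critical fields of the weakly attractive one-dimensional $SU(\kappa)$ Fermi gas with population imbalance. A group of $m$ equally populated components with Fermi momentum $k$ has $m-1$ gaps proportional to $e^{-2\pi k/mc}$, and we find their exact prefactors. Each further component, with Fermi momentum $k'$, multiplies them by $|(k+k')/(k-k')|^{1/m}$. The formulas are proved from the Bethe ansatz integral equations. The error bound is uniform in the populations and reaches imbalances that are themselves exponentially small. All $2^\kappa-1$ phases occur at every coupling. For three components we obtain the size of the trion phase, the widths of the two mixed phases that share an edge with it, and the crossover between them.
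\end{abstract}

\section{Introduction}

One-dimensional Fermi gases have been realized with unequal spin populations \cite{Liao} and with up to six spin states \cite{Pagano}. When the interaction is attractive, $\kappa$ components can form bound states of up to $\kappa$ atoms, and the Zeeman splittings decide which of them are present. The resulting phase diagrams have been studied by strong coupling expansions and numerically \cite{GBLZ,LGB,SZ,RMP}.

Kuhn and Foerster \cite{KF} extended the three-component diagram to weak coupling, working to first order in the interaction. They found six phases there, and concluded from numerical solutions that the trion phase disappears below a dimensionless coupling of about $0.6$. However, an expansion in powers of the coupling gives zero width to any phase protected by a pairing gap, because such gaps are exponentially small.

For equal populations the gap is known. It was computed for two components in \cite{KO,LS}, and for any $\kappa$ by Mari\~no and Reis \cite{MR} through a formal Wiener--Hopf analysis. Their result, like the lattice study \cite{Capponi}, already indicates that trions survive at weak coupling. The energy of the balanced two-component gas was treated rigorously in \cite{TW}. These Bethe ansatz calculations involve a single Fermi sea. A mixed phase has several seas with different end points. Gaps in such phases are seen numerically on the lattice \cite{LL}, and related scales occur in the Gross--Neveu model at finite density \cite{BMRS}. We know of no formula for them in the Fermi gas.

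In this paper we solve the problem with several seas, for any $\kappa$ and any pattern of equal and unequal populations. The main result is Theorem~\ref{main}. It gives all Fermi points and all gaps with a uniform error bound, and it contains a proof of the formula of \cite{MR} as a special case. The method turns the coupled integral equations into a potential problem in a slit half-plane, which is solved by a conformal map. The form of the map was suggested by the algebraic curve that Bazhanov, Lukyanov and Tsvelik found for the Coqblin--Schrieffer impurity in general fields \cite{BLT}.

\section{The model}

We consider $N$ fermions with $\kappa$ hyperfine states on a ring of length $L$, with Hamiltonian
\begin{equation}
\mathcal H=-\sum_{j}\frac{\partial^2}{\partial x_j^2}-2c\sum_{i<j}\delta(x_i-x_j)-\sum_{a=1}^{\kappa-1}H_a(N^a-N^{a+1}),\qquad c>0 .
\end{equation}
Here $N^i$ is the population of state $i$, the density is $n=N/L$, and $\gamma=c/n$. The states are labelled by increasing Zeeman energy. With $H_0=H_\kappa=0$ this means
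\begin{equation}\label{chamber}
2H_a\ge H_{a-1}+H_{a+1},\qquad 0<a<\kappa .
\end{equation}

The model was solved by Sutherland \cite{Sutherland} and Takahashi \cite{Takahashi}. Put $k_i=\pi N^i/L$, so that $k_1\ge\dots\ge k_\kappa\ge k_{\kappa+1}=0$. The ground state contains $a$-body bound states with density $n_a=(k_a-k_{a+1})/\pi$. We call $a$ a \emph{level}. A \emph{phase} is specified by its set $\PP=\{a:n_a>0\}$ of occupied levels. A \emph{block} is a pair $a<b$ of consecutive elements of $\{0\}\cup\PP$ with $m=b-a\ge2$. It represents $m$ equally populated components, $k_{a+1}=\dots=k_b$.

Our results are expressed through the function
\begin{equation}\label{F}
F(x)=\frac{4\pi x}{c}\,e^{1+2\pi x/c}\prod_{i=1}^\kappa\frac{x-k_i}{x+k_i}
\end{equation}
and the numbers
\begin{equation}\label{Lambda}
\Lambda_a=\max_{k_{a+1}<x<k_a}\log|F(x)|\quad(a\in\PP),\qquad \Lambda=\min_{a\in\PP}\Lambda_a .
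\end{equation}

As in \cite{KF}, we start from the thermodynamic Bethe ansatz equations \cite{Takahashi,GBLZ,LGB}, stated in (\ref{BA}) and (\ref{dressed}) below. All theorems refer to these equations. In the derivations we rescale momenta so that $c=2\pi$. The constants $C$, and those implied by $O(\cdot)$, depend only on $\kappa$. We write $\check f(k)=f(-k)$, and functions at level $0$ are zero.

\section{Ground states}

Let $K_0=\delta$ and $K_j(k)=j/(k^2+\pi^2j^2)$, with Fourier transform $e^{-j\pi|\omega|}$. Set
\[
A_{ab}=\sum_{i=1}^{\min(a,b)}K_{a+b-2i}.
\]
Given Fermi points $Q_a\ge0$, split $f_a=p_a+h_a$ into its parts inside and outside $[-Q_a,Q_a]$, and consider
\begin{equation}\label{BA}
h_a+\sum_bA_{ab}*p_b=A_{a\kappa}*w .
\end{equation}
The ground state equations are the case $w=1$. The right side is then $a$, the particle and hole densities are $p_a/2\pi$ and $h_a/2\pi$, and $\int p_a=2\pi n_a$. We also use odd sources $w$ of at most linear growth, with principal values at infinity. The solution is denoted $f^w$, and we abbreviate $f^+=f^{1}$ and $f^-=f^{\sgn}$. Integration of (\ref{BA}) gives
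\begin{equation}\label{sum}
\int(a-h_a^+)\,dk=2(k_1+\dots+k_a).
\end{equation}

We have $A=BB^T$, where $B^{-1}$ has $1$ on the diagonal and $-K_1$ just below it. Hence $A\ge1/4$ and (\ref{BA}) has a unique solution. The inverse $A^{-1}$ is tridiagonal, with diagonal $(1+K_2,\dots,1+K_2,1)$ and neighbouring entries $-K_1$. Define
\[
s=(1+K_2)^{-1}K_1=\frac1{4\pi\cosh(k/2)},\qquad R=K_1*s .
\]
Equation (\ref{BA}) says that $(A^{-1}h)_a=w\delta_{a\kappa}-p_a$, or equivalently
\begin{equation}\label{walk}
f_a=R*p_a+s*(h_{a-1}+h_{a+1})\quad(a<\kappa),\qquad f_\kappa=w+K_1*h_{\kappa-1}.
\end{equation}
We write this as $f=w\delta_{a\kappa}+\TT f$. Inverting the equations to obtain positive kernels is a classical device \cite{YY}.

\begin{lemma}\label{pos}
If $w\ge0$ for $k>0$, then $0\le f_a^w\le A_{a\kappa}*w$ for $k>0$. Also $f^-\le f^+$ there.
\end{lemma}

\begin{proof}
The kernels $K_j$, $s$ and $R$ are even and decrease with $|k|$. They therefore act on even or odd functions through nonnegative kernels on $k>0$, and the odd kernel is smaller than the even one. Give level $a<\kappa$ the weight $\sqrt a$, and level $\kappa$ the weight $\sqrt\kappa/2$. Since $\int s=\int R=1/2$, strict concavity of the square root makes $\TT$ a strict contraction in the weighted $L^1$ norm.

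By (\ref{BA}) the negative part $\varphi$ of $f^w$ on $k>0$ is integrable. By (\ref{walk}) it satisfies $\varphi\le\TT\varphi$, so $\varphi=0$. The upper bound then follows from (\ref{BA}). The same argument applies to $f^+-f^-$.
\end{proof}

By (\ref{walk}), $f^+$ and $f^{2k}$ are strictly positive for $k>0$. In particular, $a\in\PP$ exactly when $Q_a>0$.

Inside a block the levels are empty, so $h_j=s*(h_{j-1}+h_{j+1})$ for $a<j<b$. By Fourier transformation, any solution of these equations with polynomial growth obeys
\begin{equation}\label{interp}
h_{a+l}=S_{m-l}*h_a+S_l*h_b,\qquad
S_l(k)=\frac1{2\pi m}\,\frac{\sin(\pi l/m)}{\cosh(k/m)+\cos(\pi l/m)}
\end{equation}
for $0<l<m$. The transform of $S_l$ is $\sinh(l\pi\omega)/\sinh(m\pi\omega)$. The gaps of the block will be controlled by the amplitude
\[
\Am[h]=\int_0^\infty e^{-k/m}(h_a+h_b)\,dk .
\]

\begin{proposition}\label{prop}
Let $Q=\min_{a\in\PP}Q_a$ and $\eta=Q^{-1}\log Q$. There is a constant $Q_*$, depending only on $\kappa$, such that for $Q\ge Q_*$
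\begin{equation}\label{QL}
Q_a=\Lambda_a+O(\eta)\qquad(a\in\PP),
\end{equation}
and for every block
\begin{equation}\label{amp}
\Am[h^\pm]=2k_b\,\Gamma(1/m)\Bigg[\frac{m\,e^{-k_b}}{2k_b}\prod_{i:\,k_i\ne k_b}\frac{k_b+k_i}{|k_b-k_i|}\Bigg]^{1/m}(1+O(\eta)).
\end{equation}
\end{proposition}

Nothing is assumed here about the order or the separation of the $Q_a$.

\begin{proof}
Levels above $\max\PP$ do not affect the others, so we may assume $\kappa\in\PP$. We treat $h=h^+$ and $h=h^-$ together, except in Steps 4 and 5, which use $h^+$ only.

\medskip\noindent\emph{Step 1. Separating the two sides of the seas.}
Put $Y_a=h_a\one_{k>0}$ for $a\in\PP$, and define $Y$ on the empty levels by (\ref{interp}). Then $h=Y\pm\check Y$ and $0\le Y_a\le a$. For $k\le0$, both $Y$ and $Y'$ are $O(e^{k/\kappa})$. With $\rho=-A^{-1}\check Y$ we have
\begin{equation}\label{half}
(A^{-1}Y)_a=\delta_{a\kappa}\pm\rho_a\quad(a\in\PP,\ k>Q_a),\qquad (A^{-1}Y)_a\equiv0\quad(a\notin\PP).
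\end{equation}
The function $\rho$ vanishes at $+\infty$, and we claim that for $k\ge1$
\begin{equation}\label{rho}
|\rho_a'|\le Ck^{-2},\qquad\text{and}\qquad |\rho_a'|\le Cn_ak^{-3}\ \text{ if }a<\kappa .
\end{equation}
The first bound follows from $K_j'=O(|k|^{-3})$.

For the second, take $a\in\PP$ and write $\rho_a=(1+K_2)q$ with $q=s*(\check Y_{a-1}+\check Y_{a+1})-\check Y_a$. By (\ref{walk}),
\begin{equation}\label{q}
\check q\pm q=p_a-R*p_a .
\end{equation}
For $k>-Q_a$, the function $q$ is a sum of convolutions of $s$ or $s*S_l$ with nonnegative functions supported on the negative axis. Thus $q\ge0$ there, and for $k\ge0$ we have $|q'|\le q/2$ and $q(k)\le Cq(0)e^{-k/2\kappa}$. In the even case (\ref{q}) gives $q\le p_a$ on $[0,1]$, so $q(0)\le Cn_a$. By Lemma~\ref{pos} this also holds in the odd case. Now (\ref{q}) gives $\|q\|_1\le Cn_a$. Splitting the integral $K_2'*q$ at $k/2$ proves (\ref{rho}).

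\medskip\noindent\emph{Step 2. Reduction to a potential problem.}
Hankel's integral, taken along its path of steepest descent, gives
\[
\tilde g(\lambda):=\frac{\lambda^\lambda e^{-\lambda}}{\Gamma(1+\lambda)}=\frac1\pi\int_0^\pi e^{-\lambda\tau(\theta)}d\theta,\qquad
\tau(\theta)=1-\theta\cot\theta+\log\frac\theta{\sin\theta}.
\]
So $\tilde g$ is the Laplace transform of a probability density $g$ on $(0,\infty)$, and $\int_t^\infty g=O(1/t)$. Euler's integral gives
\[
\frac1{\tilde g(\lambda)}=\lambda\int_0^\infty e^{-\lambda t}\ell(t)\,dt,\qquad \ell(t)=1+\frac1{x_+-1}+\frac{x_-}{1-x_-},
\]
where $x_-<1<x_+$ solve $x-1-\log x=t$. The convolution inverse of $g$ is therefore the distribution $\ell'$, supported in $[0,\infty)$. The function $\ell-1$ is decreasing, and is $O(t^{-1/2})$ at zero and $O(1/t)$ at infinity. Every kernel in this step is a compactly supported distribution plus an integrable function, so convolutions with bounded functions are associative.

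Place the continuous function $U_a=g*Y_a$ on the line $\im z=\pi a$. Extend it by Poisson integrals to the strips between the lines and to the half-plane $\im z>\pi\kappa$. In that half-plane add $\im z/\pi-\kappa$. The resulting function $U(z)$ satisfies
\[
-\pi\nabla^2U=\sum_a\big[(MU)_a-\delta_{a\kappa}\big]\,\delta(\im z-\pi a).
\]
In Fourier space $M$ is tridiagonal. Its neighbouring entries are $-\pi\omega/\sinh\pi\omega$ and its diagonal entries are $2\pi\omega\coth\pi\omega$, except for the last, which is $\pi\omega\coth\pi\omega+\pi|\omega|$. Since $|\tilde g(\ii\omega)|^2=e^{-\pi|\omega|}\sinh(\pi\omega)/\pi\omega$, we obtain the factorization
\[
A^{-1}=\check g*M*g .
\]

Let $\Omega$ be the upper half-plane with the slits $(-\infty,Q_a]+\ii\pi a$, $a\in\PP$, removed. Then $U=0$ on $\partial\Omega$. The inverse of $\check g$ only involves values to the right of a given point, so we may apply it to (\ref{half}). This gives, in $\Omega$,
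\begin{equation}\label{poisson}
-\pi\nabla^2U=\sum_{b\in\PP}r_b\,\delta(\im z-\pi b),\qquad r_b(k)=\mp\int_0^\infty\ell(t)\rho_b'(k+t)\,dt .
\end{equation}
By (\ref{rho}), for $k>Q_b$,
\begin{equation}\label{r}
r_b=\pm\rho_b+O(k^{-2}\log k),\qquad |r_b|\le C/k,\qquad |r_b|\le Cn_b/k^2\ \text{ if }b<\kappa .
\end{equation}

\medskip\noindent\emph{Step 3. The conformal map.}
By the Schwarz--Christoffel formula, a conformal map from the upper half-plane onto $\Omega$ has a rational derivative. It has one simple zero for each slit tip and one simple pole for each channel below a slit. Send infinity to the wide end of $\Omega$. The channel widths fix the residues, and after an affine change of variable the map is
\begin{equation}\label{W}
z=W(\xi)=\xi+1+\sum_{i=1}^\kappa\log(\xi-\xi_i),\qquad \xi_1\ge\dots\ge\xi_\kappa>\xi_{\kappa+1}=-\infty .
\end{equation}
The difference $d_a=\xi_a-\xi_{a+1}$ is positive exactly for $a\in\PP$. The interval $(\xi_{a+1},\xi_a)$ is mapped onto slit $a$, so
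\begin{equation}\label{tip}
Q_a=\max_{\xi_{a+1}<t<\xi_a}\re W(t).
\end{equation}

On $\Omega$ define $\chi_i=\arg(\xi-\xi_i)/\pi$ and $u=\im\xi/\pi=\im z/\pi-\sum_i\chi_i$. On slit $b$ we have $\chi_i=\one_{i\le b}$. The difference $V=U-u$ is bounded and vanishes on $\partial\Omega$. With $G$ the Dirichlet Green function of $\Omega$, it follows that
\begin{equation}\label{V}
V(z)=\frac1\pi\sum_{b\in\PP}\int_{Q_b}^\infty G(z,k+\ii\pi b)\,r_b(k)\,dk .
\end{equation}
We write $u_a$ and $V_a$ for the values on $\im z=\pi a$. Between points of these lines, $G$ is at most the half-plane Green function, hence at most $C\log(1+C/(k-k')^2)$. In particular $|V_a(k)|\le C/(1+k)$ for $k\ge0$.

Next we have
\begin{equation}\label{phi}
\phi_b(z):=\frac1\pi\int G(z,k+\ii\pi b)\,dk=\min\Big(\frac{\im z}\pi,b\Big)-\sum_{i\le b}\chi_i ,
\end{equation}
because both sides are bounded, vanish on $\partial\Omega$ and have the same Laplacian. The right side is the smaller of $u+\sum_{i>b}\chi_i$ and $\sum_{i\le b}(1-\chi_i)$. For $b\in\PP$, use the first expression when $\re\xi\ge(\xi_b+\xi_{b+1})/2$ and the second otherwise. This yields
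\begin{equation}\label{rel}
\phi_b\le\Big(1+\frac{2\kappa}{d_b}\Big)u,\qquad |V|\le\sigma u,\qquad \sigma:=\sum_{b\in\PP}\Big(1+\frac{2\kappa}{d_b}\Big)\sup_{k>Q_b}|r_b| .
\end{equation}
The bound on $V$ is relative, so it remains useful where $u$ is exponentially small.

\medskip\noindent\emph{Step 4. A sum rule for the $\xi_i$.}
A primitive of $\xi\,dz$ is $\xi^2/2+\kappa\xi+\sum_i\xi_i\log(\xi-\xi_i)$. Its imaginary part along $\im z=\pi a$ gives, as $X\to\infty$ at fixed Fermi points,
\[
\int_{-\infty}^Xu_a\,dk=a(X-1-\kappa\log X)-\sum_{i\le a}\xi_i+o(1).
\]
For $\kappa=1$ and $\xi_1=0$ one has $W(-\theta\cot\theta+\ii\theta)=\tau(\theta)+\ii\pi$, so in that case $u_1$ is the distribution function of $g$. Hence $\int_0^X g(t)(X-t)\,dt=X-1-\log X+o(1)$. By (\ref{sum}), $\int_{-\infty}^XY_a=aX-\sum_{i\le a}k_i+o(1)$, and therefore
\[
\int_{-\infty}^XU_a\,dk=a(X-1-\log X)-\sum_{i\le a}k_i+o(1).
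\]
The difference of these two integrals can also be computed from (\ref{V}) and (\ref{phi}). By the bounds on $G$ and $r_b$, moving the cutoff $X$ to the source variable costs $o(1)$. Taking differences in $a$ gives the exact relation
\begin{equation}\label{flux}
k_i-\xi_i=\lim_{X\to\infty}\Big[(\kappa-1)\log X-\sum_{b\in\PP}\int_{Q_b}^X\big(\one_{i\le b}-\chi_i(k+\ii\pi b)\big)r_b(k)\,dk\Big].
\end{equation}

Subtract the cases $i=a$ and $i=a+1$, for an occupied level $a<\kappa$. The function $\chi_a-\chi_{a+1}$ is the integral of the Poisson kernel $\im\xi/(\pi|\xi-t|^2)$ over $\xi_{a+1}<t<\xi_a$. This kernel is the normal derivative of $G$ at $t$ in the $\xi$-plane. By (\ref{rel}) and Fatou's lemma, its integral along the line $\im z=\pi b$ is at most $1+2\kappa/d_b$. With (\ref{r}) we obtain
\[
|\pi n_a-d_a|\le \frac{Cn_a}Q+\sigma d_a,\qquad \sigma\le\frac CQ\Big(1+\max_{b\in\PP}\frac{n_b}{d_b}\Big).
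\]
For large $Q$ these inequalities bound $\max_b n_b/d_b$, and then give
\begin{equation}\label{diff}
\sigma=O(1/Q),\qquad \xi_i-\xi_j=(k_i-k_j)\big(1+O(1/Q)\big).
\end{equation}
Since (\ref{r}) holds for both parities, so does the bound on $\sigma$.

\medskip\noindent\emph{Step 5. Evaluation of the sum rule.}
Let $y_i=\max_{b\ge i}Q_b$, with $y_0=\infty$ and $y_{\kappa+1}=-\infty$. Put $D(k)=\sum_{i=1}^\kappa(1+|k-y_i|)^{-1}$. In the vertical strip $y_{j+1}<\re z<y_j$ the highest slit is slit $j$, or the real axis if $j=0$. There the bounded function $u-\max(\im z/\pi-j,0)$ is harmonic in $\Omega$ and vanishes on $\partial\Omega$. Above slit $j$ the same holds for $\chi_i-\one_{i\le j}$. By the maximum principle both are bounded in modulus by $C[\arg(z-y_{j+1})+\pi-\arg(z-y_j)]$. Thus
\begin{equation}\label{steps}
u_a(k)=\sum_{i\le a}\one_{k>y_i}+O(D),\qquad \chi_i(k+\ii\pi b)=\one_{k<y_i}+O(D)\quad(k>y_b).
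\end{equation}

For $x\ge0$ we also have
\[
\int_{-\infty}^x(Y_a-U_a)\,dk=\int_0^\infty Y_a(x-t)\Big(\int_t^\infty g\Big)dt=O(\log(2+x)).
\]
Together with (\ref{steps}) and the bound on $V_a$, this gives $\int_0^x(Y_a-\sum_{i\le a}\one_{k>y_i})\,dk=O(\log(2+x))$. Integration by parts then shows that
\[
(K_j*\check Y_a)(k)=\sum_{i\le a}\frac j{k+y_i}+O(k^{-2}\log k).
\]
By the form of $A^{-1}$ and (\ref{r}), up to an error of the same order,
\[
r_b=\frac1{k+y_{b+1}}-\frac1{k+y_b}\quad(b<\kappa),\qquad r_\kappa=\sum_{j<\kappa}\frac1{k+y_j}.
\]
These leading terms vanish unless $Q_b=y_b$, and in that case (\ref{steps}) applies in (\ref{flux}). The factor multiplying $r_b$ becomes $\one_{i\le b}\one_{k>y_i}$, and the sum over $b\ge i$ is $\sum_{j\ne i}(k+y_j)^{-1}$. The errors total at most $C\int_Q^\infty(k^{-1}D+k^{-2}\log k)\,dk=O(\eta)$. Hence
\begin{equation}\label{shift0}
k_i-\xi_i=\sum_{j\ne i}\log(y_i+y_j)+O(\eta).
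\end{equation}

It remains to eliminate $y_i$. By (\ref{tip}),
\[
y_i=\max_{t<\xi_i}\re W(t)=\xi_i+\sum_j\log(1+|\xi_i-\xi_j|)+O(1).
\]
The upper bound uses $|t-\xi_j|\le(1+|\xi_i-\xi_j|)(1+\xi_i-t)$. For the lower bound, take $t$ within $2\kappa+2$ of $\xi_i$ and at distance at least $1$ from all $\xi_j$. Combining this with (\ref{diff}) and (\ref{shift0}) gives
\[
k_i-y_i=\sum_{j\ne i}\log\frac{y_i+y_j}{1+|k_i-k_j|}+O(1).
\]
Let $J=\max(k_i,y_i)$, and suppose inductively that $y_j$ and $k_j$ are comparable for $j<i$. Terms with $k_j\le2J$ are then $O(\log J)$, and the others are $O(1)$. Since $J\ge Q$, we conclude that
\begin{equation}\label{shift}
y_i=k_i(1+O(\eta)),\qquad \xi_i=k_i-\vartheta(k_i)+O(\eta),
\end{equation}
where $\vartheta(x)=\sum_j\log(x+k_j)-\log2x$.

\medskip\noindent\emph{Step 6. Fermi points and amplitudes.}
We have $\log|F(x)|=x-\vartheta(x)+1+\sum_i\log|x-k_i|$. Differentiation shows that the maxima in (\ref{Lambda}) and (\ref{tip}) lie within $2\kappa$ of the right ends of their intervals. Identify the intervals by $\xi_a-t=(d_a/\pi n_a)(k_a-x)$, or by a translation if $a=\kappa$. By (\ref{diff}), $|t-\xi_i|=|x-k_i|(1+O(\eta))$ for every $i$. By (\ref{shift}), $t=x-\vartheta(x)+O(\eta)$ near the right ends, since $\vartheta'=O(1/Q)$ there. This proves (\ref{QL}).

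Finally, let $k\to-\infty$ on an empty level $a+l$ of a block. By (\ref{interp}) and dominated convergence,
\[
e^{-k/m}U_{a+l}(k)\to\frac{\sin(\pi l/m)}{\pi m}\,\tilde g(1/m)\,\Am[h].
\]
In the same limit $\xi\to\xi_b$ and $\arg(\xi-\xi_b)\to\pi l/m$, so (\ref{W}) gives
\[
e^{-k/m}u_{a+l}(k)\to\frac{\sin(\pi l/m)}\pi\Big[e^{1+\xi_b}\prod_{i:\,\xi_i\ne\xi_b}|\xi_b-\xi_i|\Big]^{-1/m}.
\]
The ratio of the two limits is $1+O(1/Q)$, by (\ref{rel}) and (\ref{diff}). Inserting $m/\tilde g(1/m)=\Gamma(1/m)(em)^{1/m}$, (\ref{diff}) and (\ref{shift}) proves (\ref{amp}).
\end{proof}

\section{Dressed energy formalism}

Write $\epsilon^>=\max(\epsilon,0)$ and $\epsilon^<=\min(\epsilon,0)$. At zero temperature and chemical potential $\mu$, the dressed energies satisfy
\begin{equation}\label{dressed}
\epsilon_a^>+\sum_bA_{ab}*\epsilon_b^<=e_a,\qquad e_a(k)=ak^2-\frac{a(a^2-1)c^2}{12}-a\mu-H_a ,
\end{equation}
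with $\epsilon_a<0$ exactly on $(-Q_a,Q_a)$. Subtracting $s*(e_{a-1}+e_{a+1})$ from $e_a$ cancels the kinetic and binding energies. For $a<\kappa$ this leaves
\begin{equation}\label{local}
\epsilon_a+H_a-\tfrac12(H_{a-1}+H_{a+1})=R*\epsilon_a^<+s*(\epsilon_{a-1}^>+\epsilon_{a+1}^>).
\end{equation}

Differentiation of (\ref{dressed}) shows that $\epsilon'=f^{2k}$. Conversely, take any Fermi points and integrate $f^{2k}$. Choose $\epsilon_a(Q_a)=0$ on occupied levels and any value $\epsilon_a(0)\ge0$ on empty ones. By Lemma~\ref{pos} the result has the required signs. It solves (\ref{dressed}) for exactly one choice of $\mu$ and the $H_a$.

\begin{lemma}\label{unique}
In each phase, the map from Fermi points to densities is a homeomorphism of $(0,\infty)^\PP$ onto itself. Two solutions with the same $n>0$ and the same fields coincide.
\end{lemma}

\begin{proof}
Take two solutions, mark one with a tilde, and let $p,h$ refer to $w=1$. Equations (\ref{BA}) and (\ref{dressed}) give
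\[
\sum_a\int e_a(\tilde p_a-p_a)=\sum_a\int\big(\epsilon_a^>\tilde p_a-\epsilon_a^<\tilde h_a\big).
\]
The right side is positive unless all Fermi points agree. If they do not, adding the same identity with the solutions exchanged gives
\[
(\tilde\mu-\mu)(\tilde n-n)+\sum_a(\tilde H_a-H_a)(\tilde n_a-n_a)>0 .
\]
This proves injectivity and the second statement. The map is continuous. It is also proper, because Lemma~\ref{pos} and (\ref{sum}) give $\pi n_a/a\le Q_a\le k_1$. Its image is therefore closed, and it is open by invariance of domain.
\end{proof}

The next lemma transfers the amplitude (\ref{amp}) from the hole densities to the dressed energies.

\begin{lemma}\label{velocity}
For $Q\ge Q_*$ and every block, $\Am[h^{2k}]=2k_b\,\Am[h^+]\,(1+O(\eta))$.
\end{lemma}

\begin{proof}
Again assume $\kappa\in\PP$. Put $y=y_b$, and let $w$ be the odd source equal to $|k-y|$ for $k>0$. By Lemma~\ref{pos}, $|h^{2k}-2yh^-|\le2h^w$ for $k>0$. In view of (\ref{amp}) and (\ref{shift}), it suffices to prove
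\begin{equation}\label{goal}
\Am[h^w]\le C\log y\;\Am[h^+].
\end{equation}
Split the integral $K_j*w$ at $t=4\max(k,y)$, beyond which the odd kernel is $O(k/t^3)$. Lemma~\ref{pos} then gives
\begin{equation}\label{apriori}
f_j^w(k)\le C(\log y+|k-y|),\qquad k>0 .
\end{equation}

Choose $b'\ge b$ with $Q_{b'}=y$. Let $a'$ be the highest level with $Q_{a'}>y$, or $0$ if there is none, so that $a'\le a$. Downward induction in (\ref{walk}) shows that $h_j^+(k)\ge4^{-\kappa}$ for $k>y$ and $j>a'$. With (\ref{apriori}) this bounds the contribution of $k>y$ to (\ref{goal}).

Now restrict (\ref{walk}) to the region $|k|<y$, $a'<j<b'$. Levels $a'$ and $b'$ have no holes with $|k|<y$. The only term entering from outside the region is therefore $s*[\one_{|k|>y}(h_{j-1}+h_{j+1})]$. For $0<k<y$ it is at most $C\log y\;e^{(k-y)/2}$ for $f^w$, and at least $C^{-1}e^{(k-y)/2}$ for $f^+$. The odd kernel of $\TT$ is smaller than the even one, so the Neumann series gives $f^w\le C\log y\;f^+$ in the right half of the region. This bounds the contribution of $k<y$.
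\end{proof}

\section{Full phase diagrams}

On the empty levels of a block, (\ref{local}) says that $\epsilon_j^>+H_j$ satisfies the equations solved by (\ref{interp}). Each $\epsilon_j$ has its minimum at $k=0$. A state with given densities therefore remains the ground state, as the fields inside the block vary, exactly as long as
\begin{equation}\label{crit}
H_{a+l}-\frac{m-l}mH_a-\frac lmH_b\le\Delta_l:=\int\big(S_{m-l}\,\epsilon_a^>+S_l\,\epsilon_b^>\big)dk,\qquad 0<l<m .
\end{equation}
The critical fields $\Delta_l$ depend only on $c$ and the densities, and they are strictly positive. When the $m$ Zeeman levels of the block are degenerate, the left side vanishes and $\Delta_l=\epsilon_{a+l}(0)$ is the gap for $(a+l)$-body bound states.

\begin{theorem}\label{all}
For every $c>0$ and $n>0$, each of the $2^\kappa-1$ phases occupies a set of fields with nonempty interior in the region \textup{(\ref{chamber})}.
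\end{theorem}

\begin{proof}
Fix $\PP$. The densities $n_a>0$ for $a\in\PP$, subject to $\sum an_a=n$, and the values $\epsilon_a(0)>0$ for $a\notin\PP$ form a manifold of dimension $\kappa-1$. By Lemma~\ref{unique} it maps continuously and injectively to the fields, so its image is open.

It suffices to find one point of the image where (\ref{chamber}) is strict. On an occupied level this is automatic, because (\ref{local}) at $k=0$ gives $2H_a-H_{a-1}-H_{a+1}\ge-\epsilon_a(0)>0$. In each block, take the left side of (\ref{crit}) to be a small positive multiple of $l(m-l)$. Above $\max\PP$, take the Zeeman energies large and increasing.
\end{proof}

We now restore $c$ and state the main result.

\begin{theorem}\label{main}
There is a constant $\Lambda_*$ with the following property. For every coupling and all populations with $\Lambda\ge\Lambda_*$, the Fermi points are
\begin{equation}\label{Qmain}
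Q_a=\frac c{2\pi}\Big[\Lambda_a+O\Big(\frac{\log\Lambda}\Lambda\Big)\Big],\qquad a\in\PP .
\end{equation}
For each block of $m$ components with common Fermi momentum $k$, and $0<l<m$, the critical fields are
\begin{equation}\label{gap}
\Delta_l=\frac{8k^2}\pi\,\Gamma\Big(\frac1m\Big)\sin\frac{\pi l}m
\Bigg[\frac{mc}{4\pi k}\,e^{-2\pi k/c}\prod_{i:\,k_i\ne k}\frac{k+k_i}{|k-k_i|}\Bigg]^{1/m}
\Big[1+O\Big(\frac{\log\Lambda}\Lambda\Big)\Big].
\end{equation}
The constant $\Lambda_*$ and the error constants depend only on $\kappa$.
\end{theorem}

\begin{proof}
Set $c=2\pi$ and multiply all $k_i$ by $\lambda\ge1$. By (\ref{F}), $\Lambda$ increases with $\lambda$. By Lemma~\ref{unique}, $Q$ is continuous in $\lambda$, and it tends to infinity because $Q_a\ge\pi n_a/a$. If $Q\le Q_*$ at $\lambda=1$, then $Q=Q_*$ at some $\lambda\ge1$, and (\ref{QL}) bounds $\Lambda$ by a constant. For large $\Lambda$ we therefore have $Q>Q_*$. Proposition~\ref{prop} now gives (\ref{Qmain}) and $\eta=O(\Lambda^{-1}\log\Lambda)$.

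The integrand in (\ref{crit}) is supported in $|t|\ge Q$. There both kernels equal $(\pi m)^{-1}\sin(\pi l/m)\,e^{-|t|/m}(1+O(e^{-Q/m}))$. Integration by parts gives
\[
\Delta_l=\frac2\pi\sin\frac{\pi l}m\;\Am[h^{2k}]\,\big(1+O(e^{-Q/m})\big).
\]
Lemma~\ref{velocity} and (\ref{amp}) complete the proof.
\end{proof}

At any fixed population ratios, $\Lambda$ grows like $1/\gamma$ as $\gamma\to0$, so the relative error is of order $\gamma\log(1/\gamma)$. For equal populations we have $m=\kappa$ and $k=\pi n/\kappa$. Then (\ref{Qmain}) and the sum $\Delta_1+\Delta_{\kappa-1}$ reproduce the Fermi point and the gap found in \cite{MR}.

The product in (\ref{gap}) shows that every other populated component enhances the pairing. It can be read as an induced interaction of the kind introduced by Gor'kov and Melik-Barkhudarov \cite{GMB}, which gives a heuristic check. The static polarization of component $i$ at momentum $2k$ changes the backscattering coupling from $c$ to $c+(c^2/2\pi k)\log|(k+k_i)/(k-k_i)|$. Substituting this in $e^{-2\pi k/mc}$ gives the same factor to leading order.

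For three components we follow \cite{KF} and denote unpaired atoms, pairs and trions by $A$, $B$ and $C$. Theorem~\ref{all} shows that there are seven phases at every coupling. By (\ref{crit}), phase $C$ is the part of the region (\ref{chamber}) with $H_1\le\Delta_1$ and $H_2\le\Delta_2$. Put $k_F=\pi n/3$. Equation (\ref{walk}) gives $Q_3\le k_F$ and $\epsilon_3'\ge2k$, so $\epsilon_3^>\ge2k_F(|k|-k_F)$. Since $S_l\ge e^{-|k|/3}/(6\sqrt3\pi)$ for $c=2\pi$, we find
\begin{equation}
\Delta_1,\ \Delta_2\ \ge\ \frac{\gamma n^2}{\sqrt3\,\pi}\,e^{-2\pi^2/9\gamma}\qquad\text{for every }\gamma>0 .
\end{equation}
Thus the trion phase has no critical coupling. As $\gamma\to0$, both fields are asymptotic to
\begin{equation}
\Delta_C=\frac{8\pi^2n^2}{9\,\Gamma(2/3)}\Big(\frac{9\gamma}{4\pi^2}\Big)^{1/3}e^{-2\pi^2/9\gamma}.
\end{equation}
At $\gamma=0.5$ this expression is about $0.04\,n^2$, while the saturation field given in \cite{KF} is about $7n^2$. This disparity may explain why the phase was not resolved there.

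The phases $B+C$ and $A+C$ are thin bands along the two edges of the region (\ref{chamber}). At given populations they occupy
\begin{equation}
B+C:\ \ 0\le H_1-\tfrac12H_2\le\Delta(k_1,k_3),\qquad
A+C:\ \ 0\le H_2-\tfrac12H_1\le\Delta(k_3,k_1),
\end{equation}
where
\begin{equation}\label{band}
\Delta(k,k')=\frac{4k}\pi\Big(2ck\,\frac{k+k'}{|k-k'|}\Big)^{1/2}e^{-\pi k/c}\Big[1+O\Big(\frac{\log\Lambda}\Lambda\Big)\Big].
\end{equation}
Setting $k_3=0$ in the first band gives the width of the pure paired phase $B$.

The uniform error bound lets us follow both bands towards phase $C$. For $\gamma\to0$ and $|k-k'|\le c$, equation (\ref{F}) shows that $e^\Lambda$ is comparable to $(k_F|k-k'|/\Delta_C)^3$. Hence (\ref{band}) holds as long as $k_F|k-k'|\gg\Delta_C$. Comparing it with $\Delta_C$ gives
\begin{equation}\label{cross}
\frac{k_F\,|k-k'|\,\Delta(k,k')^2}{\Delta_C^3}\ \longrightarrow\ \frac{\Gamma(2/3)^3}{6\pi}
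\qquad\text{for}\quad \frac{\Delta_C}{k_F}\ll|k-k'|\ll c .
\end{equation}
The bands therefore widen from the pair scale $e^{-\pi k_F/c}$ towards the much larger trion scale $e^{-2\pi k_F/3c}$. An analogous matching of Kondo scales is discussed in \cite{BLT}. The hypothesis on $\Lambda$ cannot simply be dropped: the leading term of (\ref{band}) diverges as $k'\to k$, whereas (\ref{crit}) stays bounded because $\epsilon_a^>\le ak^2$.

\section{Conclusion}

We have obtained the Fermi points and the pairing gaps of the weakly attractive $SU(\kappa)$ Fermi gas in all of its phases, with exact prefactors and a uniform error bound. The Fermi points are given by the maxima of the single function $|F|$, and the gaps by its behaviour at multiple zeros. Every phase persists at all couplings, although those containing equally populated components become exponentially thin. For three components this corrects the weak coupling diagram of \cite{KF} and supplies the widths that a power series cannot give.

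The asymptotic formulas do not cover the windows where $\Lambda$ stays bounded. These occur when one Fermi sea has only just opened, and there the critical fields must be computed from the exact expression (\ref{crit}). The conformal map (\ref{W}) may also give access to the dressed charge matrix, and so to the correlation exponents in the crossover (\ref{cross}).

\begin{thebibliography}{99}
\bibitem{Liao} Y.-A. Liao \emph{et al.}, Nature \textbf{467}, 567 (2010).
\bibitem{Pagano} G. Pagano \emph{et al.}, Nature Phys. \textbf{10}, 198 (2014).
\bibitem{GBLZ} X.-W. Guan, M. T. Batchelor, C. Lee and H.-Q. Zhou, Phys. Rev. Lett. \textbf{100}, 200401 (2008).
\bibitem{LGB} J. Y. Lee, X.-W. Guan and M. T. Batchelor, \emph{Yang--Yang method for the thermodynamics of one-dimensional multi-component interacting fermions}, arXiv:1011.0128.
\bibitem{SZ} P. Schlottmann and A. A. Zvyagin, Phys. Rev. B \textbf{85}, 024535 (2012).
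\bibitem{RMP} X.-W. Guan, M. T. Batchelor and C. Lee, Rev. Mod. Phys. \textbf{85}, 1633 (2013).
\bibitem{KF} C. C. N. Kuhn and A. Foerster, \emph{Phase diagrams of three-component attractive ultracold fermions in one-dimension}, arXiv:1003.5314.
\bibitem{KO} V. Ya. Krivnov and A. A. Ovchinnikov, Sov. Phys. JETP \textbf{40}, 781 (1975).
\bibitem{LS} A. I. Larkin and J. Sak, Phys. Rev. Lett. \textbf{39}, 1025 (1977).
\bibitem{MR} M. Mari\~no and T. Reis, \emph{Three roads to the energy gap}, arXiv:2010.16174.
\bibitem{Capponi} S. Capponi \emph{et al.}, Phys. Rev. A \textbf{77}, 013624 (2008).
\bibitem{TW} C. A. Tracy and H. Widom, \emph{On the ground state energy of the delta-function Fermi gas}, arXiv:1604.02440.
\bibitem{LL} A. L\"uscher and A. M. L\"auchli, arXiv:0906.0768.
\bibitem{BMRS} F. Benini, O. Mamroud, T. Reis and M. Serone, \emph{Perturbative, nonperturbative and exact aspects of crystalline phases in the Gross--Neveu model}, arXiv:2605.05307.
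\bibitem{BLT} V. V. Bazhanov, S. L. Lukyanov and A. M. Tsvelik, \emph{Analytical results for the Coqblin--Schrieffer model with generalized magnetic fields}, arXiv:cond-mat/0305237.
\bibitem{Sutherland} B. Sutherland, Phys. Rev. Lett. \textbf{20}, 98 (1968).
\bibitem{Takahashi} M. Takahashi, Prog. Theor. Phys. \textbf{44}, 899 (1970).
\bibitem{YY} C. N. Yang and C. P. Yang, Phys. Rev. \textbf{150}, 327 (1966).
\bibitem{GMB} L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP \textbf{13}, 1018 (1961).
\end{thebibliography}

\end{document}
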